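\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cs}{\mathbf{C}^*}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\rk}{\operatorname{rk}}
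\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Framed sheaves and Quot-schemes]{Framed Sheaves on Ruled Surfaces over Elliptic Curves via Quot-Schemes of the Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the projective completion of a non-torsion line bundle of degree zero on a complex elliptic curve $C$. Nevins proved that the stack of rank two torsion-free sheaves on $S$, framed at infinity by a very general sum of degree zero line bundles, is a smooth separated scheme, and he computed its rational homology. We give a short proof of both results. Expansion at infinity identifies an exhausting sequence of open substacks with explicit subschemes of Quot-schemes of $C$. There, limits of orbits are associated graded sheaves, fixed points are chains of divisors, and tangent weights come from Riemann--Roch on $C$.
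\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Nevins \cite{N}, which describes the rational homology of moduli spaces of framed rank two sheaves on certain ruled surfaces over an elliptic curve $C$.

General constructions of moduli of framed sheaves are due to Huybrechts--Lehn \cite{HL}, who impose a stability condition, and to Bruzzo--Markushevich \cite{BM}, who frame along a big and nef divisor. With a view to Hecke operators on surfaces, Nevins considered a case that neither construction covers. His surface $S$ is the projective completion of a non-torsion line bundle $L$ of degree zero on $C$, and his sheaves are identified along the divisor at infinity $D$ with a very general sum $E=L_1\oplus L_2$ of degree zero line bundles. Here $D^2=0$, and the moduli stack is not of finite type even when the Chern classes are fixed. He showed that it is nevertheless a smooth separated scheme, and that its homology is a sum of shifted homologies of products of symmetric powers of $C$, indexed by an integer and two partitions. These are Theorems 5.4 and 6.1 of \cite{N}. We reprove them under the same hypotheses as Theorems \ref{scheme} and \ref{main}.

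The proof in \cite{N}, the only one we know, is by localization, and most of it goes into checking on the surface the hypotheses that localization needs. Limits of orbits come from an extension lemma in the style of Langton, which is quoted from a companion paper, as is the completeness of the fixed components. Separatedness needs a second valuative lemma. Fixed points, smoothness and boundedness are each obtained from Brosius's exact sequences, with separate arguments for equal and unequal splitting types. The shifts are then found from Ext groups of ideal sheaves and the tangent weights on Hilbert schemes of points.

We too use localization, but we replace these steps by one construction on the curve. After a twist, a framed sheaf is determined by its direct image $V$ on $C$ together with the operator of multiplication by the fiber coordinate. Taking Taylor coefficients along $D$ embeds $V$ in a fixed sum of line bundles
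\[
W=L_1\oplus L_2\oplus (L_1\otimes L)\oplus (L_2\otimes L)\oplus (L_1\otimes L^2)\oplus\cdots,
\]
and the operator becomes the shift. So the moduli stack is an increasing union of locally closed subschemes of Quot-schemes of $C$, which settles representability, separatedness and boundedness together. We let $\cs$ act on the successive summands of $W$ with weights $0,1,2,\dots$. The limit of an orbit is then the sheaf of leading terms, and a fixed point is a list of line subsheaves. No splitting types need be distinguished, and no result of \cite{N} is used.

Several ingredients are borrowed. The use of a torus that scales both the fibers and the framing comes from \cite{N}. So does the observation that the hypotheses on $E$ and $L$ rigidify a sheaf along the formal neighborhood of $D$, which Nevins uses to build charts; Lemma \ref{expansion} is a form of it. Lemma \ref{beilinson} is a relative version of Beilinson's resolution \cite{Be}; compare Str{\o}mme \cite{St} for $\bP^1$, Walter \cite{W} for ruled surfaces, and Szendr\H{o}i \cite{Sz} for framed sheaves on fibered threefolds. The embedding in $W$ is modeled on the embedding of moduli of linear systems in a Grassmannian \cite{HK}. Fixed points on Quot-schemes of curves were described by divisors in \cite{St} and \cite{Bi}. Our deformation complex is the analog of the one for Higgs pairs \cite{BR}, and the weight argument in the last section is standard \cite{HR}.

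Section \ref{curve} transfers the moduli problem to $C$, and Section \ref{rep} constructs the embedding and proves smoothness. Section \ref{action} finds the limits, fixed points and tangent weights of the action. Section \ref{homology} deduces the homology formula.

\section{The Moduli Stack: Passage to the Curve}\label{curve}

We first describe framed sheaves on $S$ by vector bundles on $C$.

\subsection{Notation and an Exhaustion of the Stack}

Let $L$, $L_1$, $L_2$ be line bundles of degree zero on a complex elliptic curve $C$, such that
\begin{equation}\label{hyp}
L^k\not\cong\cO\quad(k\neq0),\qquad L^k\otimes L_1^{-1}\otimes L_2\not\cong\cO\quad(k\in\bZ).
\end{equation}
Put $E=L_1\oplus L_2$. A nontrivial line bundle of degree zero on $C$ has no cohomology, so
\begin{equation}\label{vanish}
\End E=\bC\times\bC,\qquad H^*\bigl(C,\uHom(E,E\otimes L^j)\bigr)=0\quad(j\geq1).
\end{equation}

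Let $\pi:S\to C$ be the projective completion of the total space of $L$, with zero section $\sigma$ and section at infinity $D\cong C$. Write $\cF(j)$ for $\cF(jD)$. The fibers of $\pi$ have homogeneous coordinates $x\in H^0(\cO(1))$ and $y\in H^0(\pi^*L(1))$, which vanish on $D$ and $\sigma$ respectively. In particular $\cO(\sigma)\cong\pi^*L(1)$. Parameter schemes $T$ are of finite type over $\bC$, as we may assume. We keep the names $\pi$, $D$, $E$, $L$ after base change to $T$, and we keep the name of a map after tensoring it with a power of $L$.

The stack $\M_S(E)$ classifies $T$-flat families $\cE$ of rank two torsion-free sheaves on $S$ with a \emph{framing} $\phi:\cE|_{D}\xrightarrow{\sim}E$. Each member has two-dimensional fibers along $D$, so it is locally free near $D$. Being torsion-free, it is also flat over $C$. By the fiberwise criterion of flatness, the family is locally free near $D$ and flat over $C\times T$.

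Chern classes are taken in $H^*(S;\bZ)$. The group $H^2(S;\bZ)$ is spanned by a fiber and by $\sigma=D$. As $\sigma^2=0$ and $c_1(\cE)\cdot D=\deg E=0$, the class $c_1(\cE)$ is a multiple of $\sigma$. Fix integers $l'$ and $n$, and let $\M$ be the open and closed substack on which $c_1=-l'\sigma$ and $c_2=n$.

For $N\geq1$, let $\M_N\subset\M$ consist of the families whose members satisfy
\begin{equation}\label{bounds}
R^1\pi_*\cE(N-1)=0,\qquad \pi_*\cE(-N)=0.
\end{equation}
The first condition says that $H^1(\cE(N-1))$ vanishes on every fiber of $\pi$, and the second that $H^0(\cE(-N))$ vanishes on some fiber. Both are open by semicontinuity. Both persist when $N$ increases. For a given $\cE$, both hold for large $N$: the first by Serre vanishing, and the second because $\cE$ is a vector bundle on a general fiber. Thus $\M$ is the increasing union of the open substacks $\M_N$.

\subsection{Triples}

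\begin{defn}
A \emph{triple} $(V,e,Y)$ over $T$ consists of a vector bundle $V$ on $C\times T$, a surjection $e:V\to E$, and a map $Y:U\to V\otimes L$, where $U=\ker e$.
\end{defn}

\begin{lemma}\label{beilinson}
Consider the framed coherent sheaves $\cF$ on $S\times T$ that are flat over $C\times T$, are locally free near $D$, and satisfy $R^1\pi_*\cF(-1)=0$. They are equivalent to triples, compatibly with base change. Under this equivalence $V=\pi_*\cF$, the map $e$ is restriction to $D$, and $Y$ is multiplication by $y/x$ on $U=\pi_*\cF(-1)$.
\end{lemma}

\begin{proof}
Given $\cF$, the sheaves $\cF(-1)$ and $\cF$ have no higher direct images. So $U$ and $V$ are vector bundles that commute with base change, and $V/U=E$. The diagonal of $S\times_CS$ is cut out by $x\boxtimes y-y\boxtimes x$. Tensor its two-term resolution with the pullback of $\cF$ from the first factor; it stays exact, since the diagonal is flat over that factor. Pushing forward to the second factor gives the exact sequence
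\begin{equation}\label{res}
0\to\pi^*(U\otimes L^{-1})(-1)\xrightarrow{\;y-xY\;}\pi^*V\to\cF\to0 .
\end{equation}

Conversely, given a triple, let $\cF$ be the cokernel of $y-xY$. On $D$ this map is the inclusion $U\subset V$. It is therefore a subbundle inclusion near $D$, and is injective on every fiber of $\pi$. So \eqref{res} is exact, and $\cF$ is flat over $C\times T$, locally free near $D$, and framed by $e$. From \eqref{res} we get $\pi_*\cF=V$ and $R^1\pi_*\cF(-1)=0$. Then $\pi_*\cF(-1)=\ker e=U$, and the relation $yu=xYu$ says that $y/x$ acts on $U$ by $Y$. The two constructions are thus inverse.
\end{proof}

\subsection{Expansion at Infinity}

The next lemma produces the Taylor coefficients along $D$ of a section of $V$.

\begin{lemma}\label{expansion}
For every triple there are unique maps $e_j:V\to E\otimes L^j$, $j\geq0$, with
\begin{equation}\label{recursion}
e_0=e,\qquad e_{j+1}|_U=e_jY .
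\end{equation}
The common kernel of $e_0,\dots,e_{j-1}$ is $\pi_*\cF(-j)$.
\end{lemma}

\begin{proof}
By \eqref{vanish} and the K\"unneth formula, $\Ext^*_{C\times T}(E,E\otimes L^{j+1})=0$. As $V/U=E$, the map $e_jY$ extends uniquely from $U$ to $V$. The last statement follows by induction: $y/x$ has a simple pole along $D$, so a section $v$ vanishes to order $j+1$ along $D$ if and only if $v\in U$ and $Yv$ vanishes to order $j$.
\end{proof}

By uniqueness, the $e_j$ commute with base change and with isomorphisms of triples. We apply the two lemmas to $\cF=\cE(N\sigma)$, which inherits a framing because $\sigma$ misses $D$.

\begin{cor}\label{triples}
$\M_N$ is the stack of triples such that, on each $C\times\{t\}$, the bundle $V$ has rank $r=2N+2-l'$ and degree $-n$, and $(e_0,\dots,e_{2N-1})$ is injective.
\end{cor}

\begin{proof}
The conditions \eqref{bounds} read $R^1\pi_*\cF(-1)=0$ and $\pi_*\cF(-2N)=0$, and the second is the stated injectivity. It forces the sheaf $\cF$ of a triple to be torsion-free. Indeed, the torsion subsheaf misses $D$, so it is finite over $C$ and lies in $\cF(-2N)$; having zero direct image, it is zero. Finally, $\chi(\cO_S)=\sigma^2=\sigma\cdot K_S=0$, so Riemann--Roch gives $\deg V=\chi(\cF)=-c_2(\cE)$, while $\rk V$ is $2N+2$ plus the degree of $\cE$ on a fiber.
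\end{proof}

\section{Representability and Smoothness}\label{rep}

We now embed $\M_N$ in a projective scheme and show that it is smooth.

\subsection{The Embedding in a Quot-Scheme}

Put
\[
W=\bigoplus_{j=0}^{2N}E\otimes L^j,\qquad \overline W=\bigoplus_{j=0}^{2N-1}E\otimes L^j .
\]
Let $\pr:W\to\overline W$ drop the last summand, and let the shift $s:W\to\overline W\otimes L$ drop the first. Let $\Quot$ be the projective scheme of subsheaves $V\subset W$ of rank $r$ and degree $-n$.

\begin{prop}\label{embed}
$\M_N$ is the locally closed subscheme of $\Quot$ on which
\begin{enumerate}
\item[(a)] the projection $e:V\to E$ to the first summand is surjective;
\item[(b)] $\pr:V\to\overline W$ is injective on each $C\times\{t\}$;
\item[(c)] $s(U)\subset\pr(V)\otimes L$, where $U=\ker e$.
\end{enumerate}
Conditions {\rm(a)} and {\rm(b)} are open, and {\rm(c)} is closed where they hold.
\end{prop}

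\begin{proof}
Conditions (a) and (b) are clearly open. A map of vector bundles on $C\times T$ that is injective on each $C\times\{t\}$ is injective with $T$-flat cokernel. So, where (a) and (b) hold, (c) is the vanishing of the map $U\to(\overline W/\pr V)\otimes L$, whose target is flat. The vanishing of a map into a flat coherent sheaf on a projective family defines a closed subscheme of the base \cite[7.7.8]{EGA}.

For a triple as in Corollary \ref{triples}, the map $(e_0,\dots,e_{2N})$ embeds $V$ in $W$ with flat quotient. Then (a) and (b) hold, and \eqref{recursion} says that
\[
s|_U=\pr\circ Y,
\]
which gives (c). Conversely, if $V\subset W$ satisfies (a)--(c), this equation defines a unique $Y$. It also says that the components of the inclusion $V\to W$ satisfy \eqref{recursion}, so they are the $e_j$. Isomorphisms of triples commute with the embeddings, so the two constructions are inverse.
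\end{proof}

\subsection{Smoothness}

Fix a $\bC$-point $(V,e,Y)$ of $\M_N$. Consider the following complex $K$ on $C$, in degrees $0$ and $1$:
\begin{equation}\label{complex}
\uHom(V,U)\xrightarrow{\;\partial\;}\uHom(U,V\otimes L),\qquad\partial\xi=\xi Y-Y\xi|_U .
\end{equation}
It governs the deformations of the triple. To see this, take a small extension of local Artinian algebras with kernel $\bC\epsilon$. Over an affine open subset of $C$ we have $V\cong U\oplus E$, so $(V,e)$ lifts, uniquely up to isomorphism. The lifts of $Y$ then form a torsor under $\epsilon\Hom(U,V\otimes L)$. The automorphisms of the lift of $(V,e)$ are the $1+\epsilon\xi$ with $\xi\in\Hom(V,U)$, and they change $Y$ by $\epsilon\,\partial\xi$. Gluing, we find that $\bH^0(K)$ consists of the infinitesimal automorphisms, $\bH^1(K)$ is the tangent space, and $\bH^2(K)$ contains the obstructions.

\begin{thm}\label{scheme}
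$\M_S(E)$ is a smooth separated scheme. Each $\M_N$ is quasiprojective, and $\bH^0(K)=\bH^2(K)=0$ at each of its points.
\end{thm}

\begin{proof}
By Proposition \ref{embed}, $\M$ is an increasing union of quasiprojective open subschemes. It is separated because the sets $\M_N\times\M_N$ cover $\M\times\M$. Points of a scheme have no infinitesimal automorphisms, so $\bH^0(K)=0$.

It remains to show that $\bH^2(K)=\operatorname{coker}H^1(\partial)$ vanishes. The canonical bundle of $C$ is trivial, so by Serre duality this space is dual to
\[
\{\,\eta\in\Hom(V\otimes L,U)\;:\;Y\eta|_U=\eta Y\,\}.
\]
Take such an $\eta$ and put $\theta=Y\eta\in\End V$. Then $\theta$ preserves $U$ and acts on it by $\eta Y$. Since $\tr(Y\eta)^k=\tr(\eta Y)^k$ for all $k\geq1$, the endomorphism that $\theta$ induces on $V/U=E$ is nilpotent. It is therefore zero, by \eqref{vanish}. So $\theta\in\Hom(V,U)$, and $\partial\theta=Y\eta Y-Y\eta Y=0$. Hence $Y\eta=\theta\in\bH^0(K)=0$. But $Y$ is injective, because $\cF$ is torsion-free, and so $\eta=0$.
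\end{proof}

\begin{remark}
Theorem 5.4 of \cite{N} allows $L_1$ and $L_2$ to have any common degree. Tensoring with a line bundle from $C$ reduces that case to ours and preserves \eqref{hyp}.
\end{remark}

\section{The Group Action and Its Fixed Points}\label{action}

In this section we choose an action of $\cs$ on $\M$ and read off its properties from the embedding in $\Quot$.

\subsection{Limits of Orbits}

Let $g_\lambda$ be the automorphism of $S$ that multiplies the fibers of $L$ by $\lambda^2$. It preserves $\sigma$ and fixes $D$ pointwise. Define
\[
\lambda\cdot(\cE,\phi)=\bigl((g_\lambda)_*\cE,\ \diag(1,\lambda)\,\phi\bigr).
\]
This action preserves each $\M_N$. It sends a triple $(V,e,Y)$ to $(V,\diag(1,\lambda)e,\lambda^2Y)$, and hence sends $e_j$ to $\lambda^{2j}\diag(1,\lambda)e_j$. Grade $W$ by
\[
W^{2j}=L_1\otimes L^j,\qquad W^{2j+1}=L_2\otimes L^j .
\]
Then the action on $\M_N\subset\Quot$ is the one induced by letting $\lambda$ act on $W^k$ by $\lambda^k$.

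\begin{prop}\label{limits}
For every $V\in\M_N$, the limit $\lim_{\lambda\to0}\lambda\cdot V$ exists in $\M_N$.
\end{prop}

\begin{proof}
A limit $V_0$ exists in the projective scheme $\Quot$. Let $\gr^kV$ be the image of $V\cap W^{\geq k}$ in $W^k$. If $v$ is a local section of $V\cap W^{\geq k}$, then $\lambda^{-k}(\lambda\cdot v)$ lies in $\lambda\cdot V$ and tends to the component of $v$ in $W^k$. Hence $\gr V\subset V_0$. The two sheaves have the same rank and degree, so they are equal.

Condition (a) for $V$ gives $\gr^0V=W^0$ and $\gr^1V=W^1$. Condition (b) gives $\gr^kV=0$ for $k\geq4N$. Thus $\gr V$ satisfies (a) and (b), and then also the closed condition (c).
\end{proof}

\subsection{The Fixed-Point Set}

For a partition $\alpha=(1^{a_1}2^{a_2}\cdots)$, put $|\alpha|=\sum ja_j$, $\ell(\alpha)=\sum a_j$ and $\Sym^\alpha C=\prod_j\Sym^{a_j}C$. We regard $\Sym^\alpha C$ as the space of chains $A=(A_0\geq A_1\geq\cdots)$ of effective divisors on $C$, eventually zero, with $\deg(A_{j-1}-A_j)=a_j$. Thus $\deg A_i=\sum_{j>i}a_j$. Such a chain defines the ideal $I_A=\sum_{i\geq0}\cO_S(-i\sigma-\pi^*A_i)$. We use the letters $\beta$, $b_j$, $B$ in the same way.

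\begin{prop}\label{fixed}
The components of $\M^{\cs}$ are indexed by the integers $l$ and the pairs of partitions with $|\alpha|+|\beta|=n$. The component $F(l,\alpha,\beta)$ is isomorphic to $\Sym^\alpha C\times\Sym^\beta C$ and consists of the sheaves
\begin{equation}\label{fixedsheaf}
\bigl(I_A\otimes\pi^*L_1(l\sigma)\bigr)\oplus\bigl(I_B\otimes\pi^*L_2(-(l+l')\sigma)\bigr)
\end{equation}
with their obvious framings. Each $\M_N$ meets finitely many components and contains those that it meets.
\end{prop}

\begin{proof}
A fixed point of $\Quot$ is a graded subsheaf $V=\bigoplus V^k$. For such a subsheaf, (a)--(c) say that
\[
V^0=W^0,\quad V^1=W^1,\qquad V^k=0\ \ (k\geq4N),\qquad V^{k+2}\subset V^k\otimes L .
\]
So the nonzero pieces are the first $p$ even ones and the first $q$ odd ones, for some $1\leq p,q\leq2N$ with $p+q=r$. They have the form
\begin{equation}\label{pieces}
V^{2p-2-2i}=W^{2p-2-2i}(-A_i),\qquad V^{2q-1-2i}=W^{2q-1-2i}(-B_i),
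\end{equation}
where $A_0\geq\dots\geq A_{p-1}=0$ and $B_0\geq\dots\geq B_{q-1}=0$ are arbitrary chains of total degree $n$. Extend the chains by zero, and define $l$ by
\[
p=N+1+l,\qquad q=N+1-l-l' .
\]
We obtain finitely many disjoint families, parametrized injectively by the connected projective varieties $\Sym^\alpha C\times\Sym^\beta C$. Their images are the components of $\M_N^{\cs}$. These components are smooth, since $\M_N$ is, so the parametrizations are isomorphisms. Any given $(l,\alpha,\beta)$ with $|\alpha|+|\beta|=n$ occurs once $N$ is large.

To see that the labels do not depend on $N$, we identify the sheaves. Multiplying $V^{2j}$ and $V^{2j+1}$ by $(x/y)^j$ defines a map
\[
\pi^*V\to\pi^*L_1((p-1)\sigma)\oplus\pi^*L_2((q-1)\sigma).
\]
By \eqref{res} it factors through $\cF$. It induces the framing on $D$, so it is injective on the torsion-free sheaf $\cF$. Its image is \eqref{fixedsheaf} twisted by $N\sigma$.
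\end{proof}

\subsection{The Tangent Weights}

\begin{prop}\label{weights}
The number of negative weights in the tangent space to $\M$ at a point of $F(l,\alpha,\beta)$ is
\begin{equation}\label{shift}
\begin{split}
d(\alpha,\beta,l,l')={}&|\alpha|-\ell(\alpha)+\sum_{j>i\geq0}a_j(1-\delta_{l'+2l-i-1,0})\\
&+|\beta|-\ell(\beta)+\sum_{j>i\geq0}b_j(1-\delta_{l'+2l+i,0}).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $(V,e,Y)$ be the fixed point, with $V$ as in \eqref{pieces}. The isomorphism from $\lambda\cdot(V,e,Y)$ to $(V,e,Y)$ is multiplication by $\lambda^k$ on $V^k$. So $\lambda$ acts on the first term of \eqref{complex} by conjugation, and on the second by $\lambda^2$ times conjugation. Since $\bH^0(K)=\bH^2(K)=0$, the character of the tangent space is
\[
\Theta=z^2\chi(U,V\otimes L)-\chi(V,U).
\]
Here $\chi(G,G')=\sum z^{k'-k}\chi(G^k,G'^{\,k'})$ for graded bundles $G$ and $G'$, and $V\otimes L$ is graded as $V$ is.

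Put $\rho_G=\sum z^k\rk G^k$ and $\tau_G=-\sum z^k\deg G^k$, and let a bar denote the substitution $z\mapsto z^{-1}$. Riemann--Roch on the elliptic curve reads
\[
\chi(G,G')=\overline{\tau_G}\,\rho_{G'}-\overline{\rho_G}\,\tau_{G'} .
\]
Now $V=U\oplus W^0\oplus W^1$. So $\tau_U=\tau_V=:\tau$, and the difference $\omega=z^2\rho_V-\rho_U$ telescopes to $z^{2p}+z^{2q+1}$. Therefore
\[
\Theta=\overline\tau\,(z^2\rho_V-\rho_U)+\tau\,(\overline{\rho_V}-z^2\overline{\rho_U})=\overline\tau\omega+z^2\tau\overline\omega .
\]
With $m=p-q=l'+2l$, formula \eqref{pieces} gives
\[
\overline\tau\omega=\sum_{i\geq0}\deg A_i\,\bigl(z^{2i+2}+z^{2(i+1-m)+1}\bigr)+\sum_{i\geq0}\deg B_i\,\bigl(z^{2i+2}+z^{2(i+m)+1}\bigr).
\]

Each monomial $z^w$ here contributes the two weights $w$ and $2-w$ to $\Theta$. Exactly one of them is negative, unless $w\in\{0,1,2\}$, when neither is. So $A_i$ contributes $(\deg A_i)(2-\delta_{i,0}-\delta_{m-i-1,0})$ negative weights, and $B_i$ contributes $(\deg B_i)(2-\delta_{i,0}-\delta_{m+i,0})$. Since $\deg A_i=\sum_{j>i}a_j$ and $\sum_{i\geq1}\deg A_i=|\alpha|-\ell(\alpha)$, and likewise for $B$, the total is \eqref{shift}.
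\end{proof}

\section{The Rational Homology}\label{homology}

We finish by applying localization to the exhaustion of $\M$ by the $\M_N$.

\subsection{The Homology Formula}

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\M\subset\M_S(L_1\oplus L_2)$ be the locus on which $c_1=-l'\sigma$ and $c_2=n\geq0$. With $d(\alpha,\beta,l,l')$ as in \eqref{shift}, we have for every $k$
\[
H_k(\M;\bQ)\cong\bigoplus_{l\in\bZ}\ \bigoplus_{|\alpha|+|\beta|=n}H_{k-2d(\alpha,\beta,l,l')}\bigl(\Sym^\alpha C\times\Sym^\beta C;\bQ\bigr).
\]
Moreover, $H_*(\Sym^\alpha C\times\Sym^\beta C;\bQ)$ is isomorphic to
\[
\bigotimes_{a_i\neq0}\bigl(H_*(\bP^{a_i-1};\bQ)\otimes H_*(C;\bQ)\bigr)\ \otimes\ \bigotimes_{b_j\neq0}\bigl(H_*(\bP^{b_j-1};\bQ)\otimes H_*(C;\bQ)\bigr).
\]
\end{thm}

\subsection{Proof of Theorem \ref{main}}

We use the theorem of Bia{\l}ynicki-Birula \cite[Theorem 4.1]{BB}. Let $\cs$ act on a smooth quasiprojective variety, let $F$ be a component of the fixed-point set, and let $Z_F$ be the set of points whose limit as $\lambda\to0$ exists and lies in $F$. Then $Z_F$ is smooth and locally closed, the limit map $Z_F\to F$ is a bundle of affine spaces, and the codimension $d_F$ of $Z_F$ is the number of negative tangent weights along $F$.

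By Proposition \ref{limits}, each $\M_N$ is the disjoint union of finitely many such strata. They are also strata of $\M_{N+1}$, because $\M_N$ is an invariant open subset. To order them, embed $\Quot$ in a projective space on which $\cs$ acts linearly. Let $\mu$ assign to a point the least weight of a nonzero homogeneous coordinate. Then $\mu$ is constant on strata, and the sets $\{\mu\leq c\}$ are open. The limit map is continuous on each level set of $\mu$, so every stratum is open and closed in its level set. Now list the strata of $\M_1$ by increasing $\mu$, then the remaining strata of $\M_2$ in the same way, and so on. This exhausts $\M$ by smooth quasiprojective open sets
\[
\emptyset=X_0\subset X_1\subset X_2\subset\cdots
\]
such that each $X_i\setminus X_{i-1}$ is one stratum $Z_F$.

We have $H^*(Z_F)=H^*(F)$, with rational coefficients here and below. So the Gysin sequence is
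\[
H^{k-2d_F}(F)(-d_F)\to H^k(X_i)\to H^k(X_{i-1})\to H^{k+1-2d_F}(F)(-d_F),
\]
an exact sequence of mixed Hodge structures \cite{D}. As $F$ is smooth and projective, the outer terms are pure of weights $k$ and $k+1$. If $H^k(X_{i-1})$ is pure of weight $k$ for every $k$, then the connecting maps vanish, and $H^k(X_i)$ is again pure of weight $k$. By induction all the connecting maps vanish. Dualizing, we get exact sequences
\[
0\to H_k(X_{i-1})\to H_k(X_i)\to H_{k-2d_F}(F)\to0 .
\]
Homology commutes with increasing unions of open sets, so $H_k(\M)\cong\bigoplus_FH_{k-2d_F}(F)$. Propositions \ref{fixed} and \ref{weights} turn this into the first formula.

For $a\geq1$, the Abel--Jacobi map makes $\Sym^aC$ the projectivization of a vector bundle of rank $a$ on $C$. The second formula follows from the projective bundle formula and the K\"unneth formula. \qed

\begin{remark}
The proof also shows that $H_*(\M_N;\bQ)$ injects into $H_*(\M;\bQ)$. It is the finite sum of those terms for which $p=N+1+l$ and $q=N+1-l-l'$ lie between $1$ and $2N$, the parts of $\alpha$ are less than $p$, and the parts of $\beta$ are less than $q$.
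\end{remark}

\end{document}
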